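\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\P{{\mathbf P}}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\T{{\mathcal T}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Stabilization without iteration]{Stabilization of monomial maps without iteration in intermediate codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a dominant monomial map in dimension $m$ and let $2\le k\le m-2$. We prove that if the dynamical degrees satisfy $\lambda_k^2>\lambda_{k-1}\lambda_{k+1}$, then $f$ itself is $k$-stable on a projective toric variety with at worst quotient singularities. Previously this was known for high iterates of $f$, and it is false for $k=1$. We also construct stable models for many maps with $\lambda_k^2=\lambda_{k-1}\lambda_{k+1}$. As a consequence, a question of Lin and Wulcan has a negative answer whenever $2\le k\le m-2$. We show that the answer is positive for $k=1$ and $k=m-1$.
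\end{abstract}

\maketitle

\section*{Introduction}

Pulling back cohomology classes by rational maps does not in general respect composition. A dominant rational self-map $f$ of a projective variety $X$ with at worst quotient singularities is called \emph{$k$-stable} if $(f^n)^*=(f^*)^n$ on $H^{2k}(X)$ for all $n\ge1$. For such a map the growth of degrees in codimension $k$ is governed by a single matrix, so one would like to reach this situation by a birational change of $X$.

We study this problem for the monomial map
\[
f_A(z_1,\dots,z_m)=(z_1^{a_{11}}\cdots z_m^{a_{1m}},\ \dots,\ z_1^{a_{m1}}\cdots z_m^{a_{mm}})
\]
of an integer matrix $A=(a_{ij})$ with $\det A\ne0$. A \emph{toric model} is a projective toric compactification of $(\C^*)^m$ with at worst quotient singularities. The eigenvalues of $A$ are numbered so that $|\mu_1|\ge\dots\ge|\mu_m|$. For an ample divisor $D$ on a toric model we put $\deg_{D,k}(f)=f^*D^k\cdot D^{m-k}$. By \cite{FW,L2}, the dynamical degree $\lambda_k=\lim\deg_{D,k}(f_A^n)^{1/n}$ equals $|\mu_1\cdots\mu_k|$. Thus $\lambda_k^2>\lambda_{k-1}\lambda_{k+1}$ means that $|\mu_k|>|\mu_{k+1}|$.

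Lin and Wulcan \cite[Theorems A and B]{LW} found $k$-stable toric models for $f_A$ when the eigenvalues are real, distinct and of the same sign, and for all sufficiently high iterates of $f_A$ when $|\mu_k|>|\mu_{k+1}|$. In intermediate codimension we obtain the conclusion of the first result under the hypothesis of the second.

\begin{thmA}
Let $2\le k\le m-2$ and assume that $|\mu_k|>|\mu_{k+1}|$. Then $f_A$ is $k$-stable on some toric model. If $k_1,\dots,k_s$ all satisfy these assumptions and no sum $k_i+k_j$ equals $m$, then a single model works for $k_1,\dots,k_s$.
\end{thmA}

The range of $k$ is optimal. The first assertion fails for $k=1$ by \cite[Example~6.3]{JW}, and hence for $k=m-1$ by duality, see Section~\ref{maps}.

Lin and Wulcan also showed that there is no $k$-stable toric model if
\begin{equation}\label{lw}
|\mu_{k-1}|>|\mu_k|=|\mu_{k+1}|>|\mu_{k+2}|
\end{equation}
and $\mu_k/\mu_{k+1}$ is not a root of unity. They asked whether this remains true without the two strict inequalities in \eqref{lw}. The next result shows that it does not.

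\begin{thmB}
Let $2\le k\le m-2$ and $|\mu_k|=|\mu_{k+1}|$. Assume that
\begin{enumerate}
\item[(i)] the eigenvalues of modulus $|\mu_k|$ are semisimple, and there are at most $\max(k,m-k)$ of them, counted with multiplicity;
\item[(ii)] they can be numbered so that the list $\mu_1,\dots,\mu_k$ is invariant, up to order, under complex conjugation.
\end{enumerate}
Then $f_A$ is $k$-stable on some toric model.
\end{thmB}

For instance, a matrix with eigenvalues $6,\,5,\,3+4i,\,3-4i,\,1$ gives a map with a $2$-stable model. Example~\ref{counter} provides counterexamples to the question for every $m$ and $k$ with $2\le k\le m-2$. In the other direction we have the following obstructions.

\begin{thmC}
Let $1\le k\le m-1$. In each of the following cases, no iterate of $f_A$ is $k$-stable on a toric model.
\begin{enumerate}
\item[(a)] There is no $\ell\ge1$ such that $\lambda_k^\ell$ is an eigenvalue of $\Lambda^kA^\ell$.
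\item[(b)] $k\in\{1,m-1\}$, $|\mu_k|=|\mu_{k+1}|$, and $\mu_k/\mu_{k+1}$ is not a root of unity.
\end{enumerate}
In case \textup{(a)}, no sequence $\deg_{D,k}(f_A^n)$ satisfies a linear recurrence.
\end{thmC}

So the question of Lin and Wulcan has a positive answer precisely for $k=1$ and $k=m-1$. For a large class of matrices we get an exact criterion.

\begin{corD}
Let $2\le k\le m-2$ and assume \textup{(i)}. Assume also that at most five eigenvalues have modulus $|\mu_k|$, or that $\pi$ and the arguments of those of them in the open upper half-plane are linearly independent over $\Q$. Then the following are equivalent:
\begin{enumerate}
\item some iterate of $f_A$ is $k$-stable on a toric model;
\item $n\mapsto\deg_{D,k}(f_A^{\ell n})$ satisfies a linear recurrence for some $\ell\geq1$ and some ample divisor $D$ on a toric model;
\item $\lambda_k^\ell$ is an eigenvalue of $\Lambda^kA^\ell$ for some $\ell\geq 1$.
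\end{enumerate}
\end{corD}

We do not obtain a classification for all $A$ with $|\mu_k|=|\mu_{k+1}|$. We also do not know whether the condition $k_i+k_j\neq m$ in Theorem~A is needed. For iterates it is not, by \cite{LW}.

\smallskip

The case $m=2$ was settled by Favre \cite{Fa}. Stability in codimension one was studied by Jonsson and Wulcan \cite{JW} and by Lin \cite{L1}, and dimension three by Lin \cite{L3}. Under the hypothesis \eqref{lw}, Nguyen \cite{N} strengthened the obstruction of \cite{LW} by showing that the generating series of the degrees has a natural boundary. The proof of Theorem~C(a) is a variation of the argument of Hasselblatt and Propp \cite{HP}, Bedford and Kim \cite{BK}, and \cite{LW}. The Perron--Frobenius argument for Theorem~C(b) was used by Kuznetsova \cite{K} for certain three-dimensional maps, for which she excludes non-toric smooth models as well.

The models in \cite{LW} are skew products of projective lines, chosen by means of total positivity. Ours are of a different kind. We stretch a fan until its cones of dimension $k$ and $m-k$ are nearly parallel to two fixed planes. The pullbacks by all iterates then factor through $\Lambda^kA^n$, and stability reduces to one equation $K=\id$, in which $A$ no longer appears. Here $K$ is a tensor that records intersection numbers of closures of subtori. In intermediate codimension, subdividing the fan can move $K$ in either direction, and in Section~\ref{model} we use this to solve the equation exactly.

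\section{Toric varieties}\label{toric}

\subsection{Fans and cohomology}
Our general reference is \cite{Fu}. Let $N=\Z^m$ and $V=N\otimes\R$, and identify $\Lambda^mV$ with $\R$ by the determinant. A \emph{fan} will always be rational, complete, simplicial and projective, so that the toric models are the varieties $X=X(\Delta)$. We write $\Delta_d$ for the set of cones of dimension $d$.

Choose a rational generator $v_i$ of each ray. Let $D_i\in H^2(X)=H^2(X;\R)$ be the class of the piecewise linear function that is $1$ at $v_i$ and $0$ at the other generators. The tensor $v_i\otimes D_i$ does not depend on the choice of $v_i$. The ring $H^*(X)$ is generated by the $D_i$. The relations are $\sum_iv_i\otimes D_i=0$ and the vanishing of $\prod_{i\in I}D_i$ when the $v_i$, $i\in I$, do not span a cone of $\Delta$.

We identify an oriented cone $\sigma$ with an ordered set of indices. We write $v_\sigma=\bigwedge_{i\in\sigma}v_i$ and $D_\sigma=\prod_{i\in\sigma}D_i$, and likewise $x_\sigma=\prod_{i\in\sigma}x_i$ for numbers $x_i$. The localization formula, see \cite{B}, states that if $\dim\sigma+\dim\tau=m$, then
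\begin{equation}\label{loc}
D_\sigma\cdot D_\tau=\sum_{\Sigma\in\Delta_m,\ \Sigma\supset\sigma\cup\tau}\frac{x_\sigma x_\tau}{x_\Sigma\,|v_\Sigma|}.
\end{equation}
Here a generic $z\in V$ is fixed, and in the term of $\Sigma$ the numbers $x_i$ are defined by $z=\sum_{i\in\Sigma}x_iv_i$.

\subsection{Cycles and degrees}
A \emph{$d$-cycle} on a finite complex of cones is a sum $\sum a_\sigma[\sigma]$ of oriented $d$-dimensional cones, with coefficients in a vector space, whose boundary vanishes. Consider a map to an oriented $d$-dimensional space that is linear on each cone of the cycle and vanishes only at the apex. Its \emph{degree} is $\sum\pm a_\sigma$, summed over the cones whose image contains a generic point $w$, with signs given by the orientations. As for any proper map, the degree is independent of $w$ and constant under deformation through such maps.

The relations in $H^*(X)$ show that
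\[
Z_d=\sum_{\sigma\in\Delta_d}(v_\sigma\otimes D_\sigma)\,[\sigma]
\]
is a cycle with coefficients in $\Lambda^dV\otimes H^{2d}(X)$.

Let $L\subset V$ have codimension $d$, orient $V/L$, and let $\pi_L:V\to V/L$ be the projection. A fan \emph{avoids} $L$ if its $d$-dimensional cones meet $L$ only at $0$. It is \emph{transversal} to $L$ if their linear spans do so. A finite set of vectors \emph{avoids} $L$ if no nontrivial nonnegative combination of at most $d$ of them lies in $L$. Let $v_\sigma^L=\pm v_\sigma$, with the sign that makes the image in $\Lambda^d(V/L)$ positive. If $\Delta$ avoids $L$, the degree of $\pi_L$ on $Z_d$ is
\begin{equation}\label{cL}
c_L=\sum_{\sigma\in\Delta_d,\ w\in\pi_L\sigma}v^L_\sigma\otimes D_\sigma .
\end{equation}
It does not change when $L$ is moved slightly.

\subsection{Subdivisions}
A \emph{subdivision} of $\Sigma\in\Delta_m$ is a triangulation of $\Sigma$ by rational cones that leaves $\partial\Sigma$ undivided and supports a strictly convex piecewise linear function. Substituting it for $\Sigma$ gives a new fan. The star subdivision at an interior rational vector is an example.

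Call cones $\Theta_1,\dots,\Theta_s$ \emph{separated} if there are linear forms $\psi_i$ with $\psi_i>\psi_j$ on $\Theta_i\setminus0$ for all $j\ne i$. This is an open condition. It holds for small cones around distinct unit vectors $u_i$, with $\psi_i=\langle u_i,\cdot\rangle$. The following standard fact is a variant of \cite[Lemma~1.1]{JW}.

\begin{lma}\label{insert}
Let $\Theta_1,\dots,\Theta_s$ be separated rational simplicial cones of dimension $m$ in the interior of $\Sigma$. Then there is a subdivision of $\Sigma$ that contains every $\Theta_i$ and has no new rays besides their edges.
\end{lma}

\begin{proof}
Let $\psi$ be a linear form that is positive on $\Sigma\setminus0$, and let $C$ be large. Assign height $0$ to the generators of $\Sigma$, and height $(\psi_i-C\psi)(v)$ to each generator $v$ of $\Theta_i$. At all other generators $\psi_i-C\psi$ is strictly less than the height. So $\Theta_i$ is a cell of the lower convex hull. This persists under a small generic change of the heights, which makes all cells simplicial.
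\end{proof}

We say that the $\Theta_i$ are \emph{inserted} into $\Sigma$.

\section{Monomial maps}\label{maps}

We let $A$ act on $N$, on $V$, and on exterior powers of $V$. The pullback $f_A^*$ is the action of the closure of the graph of $f_A$. By Fulton and Sturmfels \cite[Lemma~3.4]{FS}, the closure of the subtorus given by a saturated sublattice $L\subset N$ has the following class. One sums the orbit closures of the cones $\sigma$ of complementary dimension that meet a generic translate of $L_\R$, with multiplicities $[N:L+N_\sigma]$, where $N_\sigma$ is the lattice spanned by $\sigma\cap N$. Applied to the graph of $A$ in $N\oplus N$, this gives
\begin{equation}\label{pull}
f_A^*\alpha\cdot\beta=\sum_{\substack{\sigma\in\Delta_k,\ \tau\in\Delta_{m-k}\\ w\in A\sigma-\tau}}|Av_\sigma\wedge v_\tau|\,(D_\sigma\cdot\beta)(D_\tau\cdot\alpha)
\end{equation}
for $\alpha\in H^{2k}(X)$, $\beta\in H^{2m-2k}(X)$ and generic $w\in V$.

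Put $A'=|\det A|\,A^{-1}$. By \eqref{pull}, $f_A^*$ on $H^{2k}$ is adjoint to $|\det A|^{1-(m-k)}f_{A'}^*$ on $H^{2m-2k}$, and the same holds for the powers of $A$. Hence $f_A$ is $k$-stable on $X$ if and only if $f_{A'}$ is $(m-k)$-stable on $X$. We refer to this as \emph{duality}.

Now let $V=F\oplus S=F'\oplus U$ with $\dim F=k$ and $\dim F'=m-k$. Orient $F\cong V/S$ and $F'\cong V/U$ by multivectors $\omega$ and $\omega'$. A plane is \emph{$\delta$-close} to $F$ if it is the graph of a linear map $F\to S$ of norm at most $\delta$. A cone is $\delta$-close to $F$ if its span is. The same terms apply to $F'$ and $U$.

\begin{lma}\label{link}
Let $a$ and $b$ be cycles on $\Delta$ whose cones are $\delta$-close to $F$ and $F'$, respectively. Assume that $A\hat F\cap\hat F'=0$ for all planes $\hat F,\hat F'$ that are $\delta$-close to $F,F'$. Then
\[
\sum_{w\in A\sigma-\tau}\sgn(Av_\sigma\wedge v_\tau)\,a_\sigma\otimes b_\tau
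=\sgn(A\omega\wedge\omega')\,\deg(\pi_S|a)\otimes\deg(\pi_U|b).
\]
\end{lma}

\begin{proof}
For $0\le s\le1$ let $P_s$ be the identity on $F$ and multiplication by $s$ on $S$. Define $P'_s$ in the same way from $F'$ and $U$. These maps are injective on $\delta$-close planes and send them to $\delta$-close planes. Hence $(x,y)\mapsto AP_sx-P'_sy$ vanishes only at the apex of the cycle $a\times b$. Its degrees for $s=1$ and $s=0$ are $(-1)^{m-k}$ times the two sides of the formula.
\end{proof}

If the lemma applies to $a=Z_k$ and $b=Z_{m-k}$, then \eqref{pull} becomes
\begin{equation}\label{factor}
f_A^*\alpha\cdot\beta=\sgn(A\omega\wedge\omega')\ A(c_S\cdot\beta)\wedge(c_U\cdot\alpha).
\end{equation}

We regard $\xi\otimes\eta\in\Lambda^kV\otimes\Lambda^{m-k}V$ as the endomorphism $\zeta\mapsto(\zeta\wedge\eta)\,\xi$ of $\Lambda^kV$. Its trace is $\xi\wedge\eta$. For $C\in\Lambda^kV\otimes H^{2k}(X)$ and $C'\in\Lambda^{m-k}V\otimes H^{2m-2k}(X)$, the intersection pairing thus gives an endomorphism $C\cdot C'$.

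\begin{lma}\label{stable}
Assume that $C\cdot C'=\id$ and that, for some $\varepsilon=\pm1$,
\[
(f_A^n)^*\alpha\cdot\beta=\varepsilon^nA^n(C\cdot\beta)\wedge(C'\cdot\alpha)
\]
for all $\alpha$, $\beta$ and all $n\ge1$. Then $f_A$ is $k$-stable.
\end{lma}

\begin{proof}
Put $P\beta=C\cdot\beta$ and $Q\zeta=\zeta\wedge C'$. The adjoint of $(f_A^n)^*$ is $Q\,(\varepsilon\Lambda^kA)^nP$, and $PQ=C\cdot C'=\id$.
\end{proof}

\section{A model fan}\label{model}

In this section either $2\le k<m/2$ or $(m,k)=(4,2)$. We fix rational subspaces $U\subset S$ of dimensions $k$ and $m-k$ and orient $V/U$ and $V/S$. For a fan that avoids $U$ and $S$ we put
\[
K=K(\Delta)=c_S\cdot c_U .
\]
Reversing one orientation changes the sign of $K$. If $m=4$, then $U=S$, and we take the two orientations to agree, so that $K$ is a symmetric tensor.

\begin{prop}\label{key}
Let $\Delta$ be transversal to $U$ and $S$, let $\Sigma\in\Delta_m$ have an interior point in $U$, and let $\kappa=\pm1$. Then there is a subdivision of $\Sigma$ such that the new fan avoids $U$ and $S$ and satisfies $K=\kappa\id$.
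\end{prop}

We will adjust the trace and the traceless part of $K$ separately. Let $\T\subset\Lambda^kV\otimes\Lambda^{m-k}V$ be the space of traceless tensors. For a hyperplane $H$ let $\T_H=\Lambda^kH\otimes\Lambda^{m-k}H\subset\T$. If $m=4$ we include only symmetric tensors in $\T$ and $\T_H$.

\subsection{Local contributions}\label{local}
Fix generic $z\in V$, $w\in V/U$ and $w'\in V/S$. By \eqref{loc} and \eqref{cL}, $K=\sum_{\Theta\in\Delta_m}K_\Theta$, where
\begin{equation}\label{Kloc}
K_\Theta=\frac1{x_\Theta|v_\Theta|}
\Big(\sum_{\sigma\subset\Theta,\ w'\in\pi_S\sigma}x_\sigma v_\sigma^S\Big)\otimes
\Big(\sum_{\tau\subset\Theta,\ w\in\pi_U\tau}x_\tau v_\tau^U\Big).
\end{equation}
Here and below, $|\sigma|=k$ and $|\tau|=m-k$. Thus the change in $K$ caused by a subdivision of $\Theta$ does not depend on the rest of the fan. It is zero if $\Theta\cap U=0$, since we can then take $w\notin\pi_U\Theta$.

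Moreover, $\tr K_\Theta$ is the sum of $\sgn(v_\sigma^S\wedge v_\tau^U)$ over the disjoint pairs $(\sigma,\tau)$ in \eqref{Kloc}. So $\tr K$ is an integer. If $m=4$ it is even, as one sees by taking $w=w'$.

Let $v_1,\dots,v_n$ be linearly independent, let $p=\sum p_iv_i$, and assume that $\{v_1,\dots,v_n,p\}$ avoids $U$ and $S$. Put
\[
b_S=\sum_{-\pi_Sp\,\in\,\pi_S\sigma}p_\sigma v_\sigma^S,\qquad
b_U=\sum_{-\pi_Up\,\in\,\pi_U\tau}p_\tau v_\tau^U,
\]
where $\sigma,\tau\subset\{1,\dots,n\}$. By avoidance, $-\pi_Sp$ and $-\pi_Up$ are interior points of the cones that occur. So the two index sets are unchanged by small perturbations.

\begin{lma}\label{star}
The star subdivision of $\Theta$ at an interior vector $p$, with the generators of $\Theta$ and $p$ avoiding $U$ and $S$, changes $K$ by $-b_S\otimes b_U/(p_\Theta|v_\Theta|)$.
\end{lma}

\begin{proof}
Take $w$ near $-\pi_Up$ and $w'$ near $-\pi_Sp$. Then no face containing $p$ occurs in \eqref{Kloc}. Let $z$ tend to $p$ along a generic line. The term $K_\Theta$, which is removed, tends to $b_S\otimes b_U/(p_\Theta|v_\Theta|)$. For each new cone, the numerator in \eqref{Kloc} vanishes to order at least $m$ and the denominator to order $m-1$. So the new terms tend to $0$.
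\end{proof}

We will construct configurations by prescribing their images $\bar v_i,\bar p$ in $V/U$. Let $n\in\{m-1,m\}$, let $H$ be an $n$-dimensional subspace with $H+U=V$, and let $0\neq u\in U\cap H$. Any $n$ vectors spanning $V/U$ lift to a basis $v_i$ of $H$. After adding a large multiple of $u$ to each $v_i$ we still have a basis, and it lies as close to the ray $\R_+u$ as we like. So does $p=\sum p_iv_i$ if $\sum p_i>0$.

Put $\tau_0=\{1,\dots,m-k\}$. Call the configuration \emph{standard} if the $\bar v_i$, $i\in\tau_0$, form a basis of $V/U$ in which $\bar p$ and the remaining $\bar v_j$ have only negative coordinates. It then avoids $U$, and $\tau_0$ is the only index set in $b_U$. Since $n>m-k$, the $\bar v_i$ positively span $V/U$.

\begin{lma}\label{standard}
If $k<m/2$, there is a standard configuration, avoiding $S$ and with all $p_i>0$, such that $\sigma_0=\{n-k+1,\dots,n\}$ occurs in $b_S$.
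\end{lma}

\begin{proof}
Choose the basis $\bar v_i$, $i\in\tau_0$, generic subject to the condition that its sum lies in $S/U$. Since $m-k>k$, any $k$ of its members have independent images in $V/S$. Subtracting a large multiple of the sum makes all coordinates of a vector negative and does not change its image in $V/S$. So the images of $\bar p$ and of the remaining $\bar v_j$ in $V/S$ can be chosen freely. Take them generic with $-\pi_Sp\in\pi_S\sigma_0$. Finally, write $\bar p$ as a positive combination of the $\bar v_i$.
\end{proof}

\subsection{The trace}
Put $d=1$ if $k<m/2$ and $d=2$ if $m=4$.

\begin{lma}\label{trace}
Let $\Delta$ avoid $U$ and $S$, and let $\Sigma\in\Delta_m$ have an interior point in $U$. Every multiple of $d$ equals $\tr K$ for some subdivision of $\Sigma$ that avoids $U$ and $S$.
\end{lma}

\begin{proof}
Arbitrarily near any ray in $U$ there is a cone $\Theta$ with a star subdivision that changes $\tr K$ by $\pm d$. Indeed, by Lemma~\ref{star} the change is a signed count of the disjoint pairs $(\sigma,\tau)$ occurring in $b_S\otimes b_U$. If $k<m/2$, Lemma~\ref{standard} with $n=m$ gives exactly one such pair. If $m=4$, take
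\[
\bar v_1=(-1,2),\quad\bar v_2=(2,-1),\quad\bar v_3=(2,1),\quad\bar v_4=(-1,-2),\quad\bar p=(-1,0).
\]
The $\bar v_i$ positively span $V/U$, and the index sets are $\{1,2\}$, $\{2,3\}$ and $\{3,4\}$. This gives two disjoint ordered pairs, of the same sign. In both cases the property is open, so $\Theta$ may be taken rational and generic.

Let $u\in U$ be a rational interior point of $\Sigma$, and let $y\in U$ be rational and independent of $u$. Let $\rho$ be a rational reflection with $\rho u=u$ and $\rho y=-y$. It acts trivially on $V/U$, so $\tr K_{\rho\Theta}=-\tr K_\Theta$ for every $\Theta$. Take a small generic cone $\Sigma_+$ around $u+\delta y$, with $\delta$ small, and insert $\Sigma_+$ and $\rho\Sigma_+$ into $\Sigma$. The new fan avoids $U$ and $S$. Call its trace $t_0$.

Given $r\ge1$, insert into $\Sigma_+$ cones $\Theta_1,\dots,\Theta_r$ as in the first paragraph, near distinct rays of $U$. Subdivide $\rho\Sigma_+$ by the mirror image of this subdivision. The trace is still $t_0$. For each $i$, one of $\Theta_i$ and $\rho\Theta_i$ can now be used to add $d$ to the trace, and the other to subtract $d$. We can therefore reach $t_0+jd$ whenever $|j|\le r$.
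\end{proof}

\subsection{Flat cones}
A \emph{site} is a tuple $(v_1,\dots,v_{m-1},p)$ that avoids $U$ and $S$, where the $v_i$ form a basis of a hyperplane $H\not\supset U$ and $p=\sum p_iv_i$ with all $p_i\ne0$. The site is \emph{inner} if all $p_i>0$. Its \emph{tensor} is
\[
R=-\frac{b_S\otimes b_U}{p_1\cdots p_{m-1}}\in\T_H ,
\]
which depends continuously on the site. Given $y\in U\setminus H$ and $t>0$, let $\Theta(t)$ be the cone generated by $v_1,\dots,v_{m-1}$ and $p+y/t$. Put $\nu=|v_1\wedge\dots\wedge v_{m-1}\wedge y|$.

\begin{lma}\label{flat}
\textup{(a)} For any site, $K_{\Theta(t)}=tR/\nu+O(1)$ as $t\to\infty$.

\textup{(b)} For an inner site and $s>0$, the star subdivision of $\Theta(1)$ at $p+(s\nu)^{-1}(p+y)$ changes $K$ by exactly $sR$.
\end{lma}

\begin{proof}
(a) Put $v_m=p$ and $r=(p_1,\dots,p_{m-1},-1)$, so that $\sum r_iv_i=0$. Write $z\in\zeta y+H$, where $\zeta\neq0$. The coordinates of $z$ for the cone $\Theta(t)$ are $x_i=-t\zeta\,(r_i+O(1/t))$, and $|v_{\Theta(t)}|=\nu/t$. The image of $p+y/t$ in $V/U$ does not depend on $t$. Hence \eqref{Kloc} gives
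\[
K_{\Theta(t)}=\frac{t}{\nu\,r_1\cdots r_m}\,B_S\otimes B_U+O(1),\qquad
B_U=\sum_{\tau\subset\{1,\dots,m\},\ w\in\pi_U\tau}r_\tau v^U_\tau,
\]
and similarly for $B_S$. Since $\sum r_iv_i=0$, the chain $\sum r_\tau v_\tau[\tau]$ is a cycle on the abstract simplicial cone with $m$ generators. Its degree under $\pi_U$ is $B_U$, which is therefore independent of $w$. Taking $w$ near $-\pi_Up$ shows that $B_U=b_U$. In the same way $B_S=b_S$.

(b) Modulo $U$, both $p+y$ and the new vector are positive multiples of $p$. So the new cones avoid $U$ and $S$, and no face containing $p+y$ occurs in the sums of Lemma~\ref{star}. These sums are thus the $b_S$ and $b_U$ of the site, and the denominator is $p_1\cdots p_{m-1}/s$.
\end{proof}

\begin{lma}\label{span}
Let $H\not\supset U$ be a hyperplane, let $u\in U\cap H$, and let $\psi$ be a linear form with $\psi(u)=1$. Consider the sites in $H\cap\{\psi>0\}$. The tensors of the inner ones span $\T_H$ as a vector space. The tensors of all of them generate $\T_H$ as a convex cone.
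\end{lma}

\begin{proof}
Let $\Xi$ be a linear form on $\T_H$ that vanishes on the tensors of the inner sites. We view it as a bilinear form, symmetric if $m=4$. If $k<m/2$, take the site of Lemma~\ref{standard} with $n=m-1$, and vary the $v_i$ in $H$ while keeping the $p_i$ fixed. Then
\[
\sum_\sigma\pm p_\sigma\,\Xi(v_\sigma,v_{\tau_0})=0
\]
on an open subset of $H^{m-1}$, hence identically. The terms have different multidegrees in the $v_i$, so $\Xi(v_{\sigma_0},v_{\tau_0})\equiv0$. The sets $\sigma_0$ and $\tau_0$ have exactly one common element, and any two subspaces of $H$ of dimensions $k$ and $m-k$ have a common line. Thus $\Xi$ vanishes on all pairs of decomposable multivectors, and $\Xi=0$. If $m=4$, a standard inner site gives $\Xi(v_{\tau_0},v_{\tau_0})\equiv0$ in the same way. Every element of $\Lambda^2H$ is then decomposable, so again $\Xi=0$.

Let $\Gamma\subset\T_H$ be the convex cone generated by the tensors of all our sites. We claim that
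\begin{equation}\label{cartan}
\pm(v_1\wedge\dots\wedge v_k)\otimes(v_1\wedge\dots\wedge v_{m-k})\in\Gamma\quad\text{for all }v_i\in H .
\end{equation}
Choose a basis $\bar v_1,\dots,\bar v_{m-k}$ of $V/U$ whose first $k$ members map to a basis of $V/S$, and whose other members map to $-\delta$ times the sum of that basis, with $\delta>0$ small. Put $\bar v_j=-\sum_{i\in\tau_0}\bar v_i$ for $m-k<j\le m-1$. Lift these vectors to a basis of $H$ near $\R_+u$, and put
\[
p=\pm v_1+v_2+\dots+v_{m-k}+\frac2{k-1}\sum_{j>m-k}v_j .
\]
For either sign, $\sum p_i>0$ and the configuration is standard. Moreover, in $V/S$ the images of $p$ and of the $v_j$, $j>k$, have negative coordinates in the basis given by $v_1,\dots,v_k$. So we have a site, and $\{1,\dots,k\}$ is the only index set in $b_S$. The two choices of $p_1$ give opposite nonzero multiples of the tensor in \eqref{cartan}. This persists for $(v_i)$ in an open subset of $H^{m-1}$. Since $\Gamma\cap-\Gamma$ is a linear subspace, \eqref{cartan} follows by Zariski density.

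Next, choose a basis $e_1=u,e_2,\dots,e_m$ of $V$ such that $U=\langle e_1,\dots,e_k\rangle$, $S=\langle e_1,\dots,e_{m-k}\rangle$, $\psi=e_1^*$ and $H=\ker e_2^*$. Let $G$ be the group of sign changes of $e_3,\dots,e_m$. An element $g\in G$ takes a site with tensor $R$ to a site with tensor $\chi(g)\,(g\otimes g)R$, where $\chi(g)=\det(g|_{S/U})$ accounts for the orientations.

The sum of these tensors over $G$ is a combination of those $e_I\otimes e_J$, with $2\notin I\cup J$, for which the symmetric difference $I\triangle J$ agrees with $\{k+1,\dots,m-k\}$ outside the index $1$. Since $|I\triangle J|\equiv m\pmod 2$, we have $1\notin I\triangle J$. Hence $|I\triangle J|=|J|-|I|$, that is, $I\subset J$. By \eqref{cartan} the sum lies in $-\Gamma$. All its terms lie in $\Gamma$ and one of them is $R$, so $-R\in\Gamma$. Thus $\Gamma$ is a linear subspace, and by the first part it is $\T_H$.
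\end{proof}

\subsection{Proof of Proposition~\ref{key}}
The spaces $\T_H$ span $\T$. Indeed, if a bilinear form $\Xi$, symmetric when $m=4$, vanishes on all of them, then $\Xi(v_1\wedge\dots\wedge v_k,\,v_{k+1}\wedge\dots\wedge v_m)$ vanishes whenever the $v_i$ are dependent. So $\Xi$ is a multiple of the trace. By Zariski density, finitely many generic hyperplanes $H$ that meet $U$ in the interior of $\Sigma$ already suffice. On each of them we choose a point $u\in U$ interior to $\Sigma$, with different rays $\R_+u$ for different $H$.

For each such pair $(H,u)$, Lemma~\ref{span} gives finitely many sites whose tensors generate $\T_H$ as a convex cone, and among which the inner ones span $\T_H$. Use the basis $e_i$ from its proof. Multiplying $e_2,\dots,e_m$ by a small positive number preserves these properties and moves the sites close to $\R_+u$.

Number the sites belonging to $H$, and apply the map $x\mapsto x+i\delta\psi(x)e_2$ to the $i$th one, where $\delta>0$ is small. The cones that they span are then separated by the forms $2i\delta e_2^*-i^2\delta^2\psi$. Adding small multiples of these forms to $\langle u/|u|,\cdot\rangle$ shows that the cones of all sites, for all $H$, are separated. We add to this separated family a small cone $\Sigma_*$ around one more point of $U$ interior to $\Sigma$.

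Let $R_i$ be the tensors of the inner sites and $R'_j$ those of the others. If $\delta$ is small enough, the $R_i$ span $\T$, and the $R_i$ and $R_j'$ together generate $\T$ as a convex cone. Choose a small vector $y\in U$ for each site. All the properties obtained so far are open, so we may take the sites, the vectors $y$ and the cone $\Sigma_*$ rational and generic. There are then positive rational numbers $a_i,a_j'$ with
\[
\sum a_iR_i+\sum a'_jR'_j=0 .
\]

For a large integer $T$, insert into $\Sigma$ the cone $\Sigma_*$, the cones $\Theta_i(1)$ of the inner sites, and the cones $\Theta_j(Ta_j'\nu_j)$ of the other sites. Call the resulting fan $\Delta_T$. Any $m-1$ of the $m$ vectors of a site can be varied freely, and so can all $m$ generators of $\Theta_i(1)$. By genericity, therefore, $\Delta_T$ avoids $U$ and $S$. For the same reason, any $m$ generators of rays in $\Sigma$ converge to a basis of $V$ as $T\to\infty$, unless they are the generators of some $\Theta_j$. So all terms \eqref{Kloc} except those of the $\Theta_j$ remain bounded. By Lemma~\ref{flat}(a),
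\begin{equation}\label{asym}
K(\Delta_T)=T\sum a_j'R_j'+O(1)=-T\sum a_iR_i+O(1).
\end{equation}

In particular, the integers $\tr K(\Delta_T)$ are bounded, and hence constant along a sequence $T\to\infty$. By Lemma~\ref{trace}, one fixed subdivision of $\Sigma_*$ makes the trace equal to $\kappa\binom mk$ for all these $T$. This does not affect \eqref{asym}. If $m=4$, note that $\binom42$ is even and that $\id$ is a symmetric tensor.

Now $\kappa\id-K$ is a rational element of $\T$ of the form $T\sum a_iR_i+O(1)$. Since the $R_i$ span $\T$, it equals $\sum s_iR_i$ with rational $s_i=Ta_i+O(1)$. For large $T$ all $s_i$ are positive. We subdivide each $\Theta_i(1)$ as in Lemma~\ref{flat}(b), with $s=s_i$, and obtain $K=\kappa\id$. \qed

\section{Proof of Theorem A}\label{proofA}

\subsection{Stretching the fan}

\begin{lma}\label{stretch}
Let $2\le k<m/2$ or $(m,k)=(4,2)$, and let $F\subset F'$ be oriented rational subspaces of dimensions $k$ and $m-k$. They have complements $S$ and $U$ with the following property. For every $\delta>0$ and $\kappa=\pm1$ there is a fan with $c_S\cdot c_U=\kappa\id$ whose cones of dimension $k$ and $m-k$ are $\delta$-close to $F$ and $F'$, respectively.

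If such pairs are given for several values $k<m/2$, and they all belong to one flag, then one fan works for all of them.
\end{lma}

\begin{proof}
Take a rational basis with $F=\langle e_1,\dots,e_k\rangle$ and $F'=\langle e_1,\dots,e_{m-k}\rangle$. Put $S=\langle e_{k+1},\dots,e_m\rangle$ and $U=\langle e_{m-k+1},\dots,e_m\rangle$. Proposition~\ref{key} gives a fan $\Delta$ with $K=\kappa\id$.

Let $g\in GL_m(\Q)$ be either close to the identity or diagonal with positive entries in this basis. Then $K(g\Delta)$ is the conjugate of $K(\Delta)$ by $\Lambda^kg$, so it is again $\kappa\id$. With a generic $g$ of the first kind we make $\Delta$ transversal to $U$ and $S$. We then apply $g=\operatorname{diag}(t^{-1},\dots,t^{-m})$. As $t\to\infty$, the spans of the cones converge to $F$ and $F'$.

For several values of $k$, use one basis adapted to the flag. The subspaces $U=U_k$ increase with $k$. Start from a generic fan with distinct maximal cones $\Sigma_k$ such that $\Sigma_k$ has an interior point in $U_k$, but $\Sigma_k\cap U_{k'}=0$ for $k'<k$. Apply Proposition~\ref{key} to the $\Sigma_k$ in increasing order of $k$, restoring transversality after each step as above. By Section~\ref{local}, no step changes the tensors that have already been adjusted. Then stretch as before.
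\end{proof}

\begin{prop}\label{crit}
Let $2\le k<m/2$ or $(m,k)=(4,2)$. Assume that there are subspaces $F\subset F'$ of dimensions $k$ and $m-k$, oriented by $\omega$ and $\omega'$, and constants $\varepsilon=\pm1$ and $\gamma>0$, such that
\begin{equation}\label{dom}
\varepsilon^nA^n\omega\wedge\omega'\ge\gamma\,\|\Lambda^kA^n\|\quad\text{for all }n\ge1 .
\end{equation}
Then $f_A$ is $k$-stable on some toric model.
\end{prop}

\begin{proof}
With $\gamma/2$ in place of $\gamma$, the inequality holds on fixed neighborhoods of $\omega$ and $\omega'$. So we may assume that $F$ and $F'$ are rational, and Lemma~\ref{link} applies to all $A^n$ with the same $\delta$. Take the fan of Lemma~\ref{stretch} with $\kappa=1$. By \eqref{factor}, the hypothesis of Lemma~\ref{stable} holds with $C=c_S$ and $C'=c_U$.
\end{proof}

\subsection{The middle degree}
If $m=2k$ and $U=S$, then $c_S\cdot c_U$ is symmetric, whereas $\id$ is an antisymmetric tensor for odd $k$. We get around this by adding a factor $\P^1$.

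\begin{prop}\label{middle}
Let $m=2k\ge6$. Assume that there are $k$-planes $F_1,F_2$, oriented by $\omega_1,\omega_2$, with $\dim F_1\cap F_2=k-1$ and
\begin{equation}\label{dom2}
\varepsilon^n\eta_j\,A^n\omega_i\wedge\omega_j\ge\gamma\,\|\Lambda^kA^n\|\quad\text{for all }n\ge1\text{ and }i,j\in\{1,2\},
\end{equation}
where $\gamma>0$, and $\varepsilon,\eta_1,\eta_2$ are signs with $\eta_2=(-1)^k\eta_1$. Then $f_A$ is $k$-stable on some toric model.
\end{prop}

\begin{proof}
As before we may take the planes rational. Choose a rational $u\in F_2\setminus F_1$ and a rational hyperplane $V'\supset F_1$ not containing $u$. Scale $u$ so that $\xi\mapsto\xi\wedge u$ is the determinant of the lattice $N\cap V'$.

Apply Lemma~\ref{stretch} in $V'$, with $k-1$ in place of $k$, to the pair $F_1\cap F_2\subset F_1$. We get a fan $\Delta'$ and classes $c,c'$, of degrees $k-1$ and $k$, with $c\cdot c'=\kappa\id$. The sign $\kappa$ is at our disposal.

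Let $\Delta$ be the product of $\Delta'$ and the fan with rays $\R_+u$ and $-\R_+u$. These two rays have the same class $h$, and $H^*(X(\Delta))=H^*(X(\Delta'))[h]/(h^2)$. The cycle $Z_k$ of $\Delta$ is a sum of two cycles. The first is the $k$-cycle of $\Delta'$, and its cones are close to $F_1$. The second is the product of the $(k-1)$-cycle of $\Delta'$ with the line $\R u$, and its cones are close to $F_2$. Their degrees under the projections to $F_1$ and $F_2$ are
\[
C_1=\pm c',\qquad C_2=\pm(c\wedge u)\,h .
\]
We apply Lemma~\ref{link} to the four pairs of cycles. By \eqref{pull} and \eqref{dom2}, the formula in Lemma~\ref{stable} holds with $C=C_1+C_2$ and $C'=\eta_1C_1+\eta_2C_2$.

We have $C_1\cdot C_1=0$ since $\dim V'<2k$, and $C_2\cdot C_2=0$ since $h^2=0$. Let $e_1,\dots,e_{m-1}$ be a basis of $V'$. Then $c\cdot c'=\kappa\id$ gives
\[
C_2\cdot C_1=\pm\kappa\sum_{|I|=k-1}\frac{(e_I\wedge u)\otimes e_{I^c}}{e_I\wedge u\wedge e_{I^c}},\qquad
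(-1)^kC_1\cdot C_2=\pm\kappa\sum_{|I|=k-1}\frac{e_{I^c}\otimes(e_I\wedge u)}{e_{I^c}\wedge e_I\wedge u},
\]
with the same sign in both formulas. The two sums are the projections onto the summands of $\Lambda^kV=(\Lambda^{k-1}V'\wedge u)\oplus\Lambda^kV'$. Hence
\[
C\cdot C'=\eta_1\big(C_2\cdot C_1+(-1)^kC_1\cdot C_2\big)=\pm\kappa\id .
\]
We choose $\kappa$ so that this is $\id$, and apply Lemma~\ref{stable}.
\end{proof}

\subsection{The choice of planes}
Let $2\le k\le m/2$. Suppose that, for some Euclidean structure, $V=V_+\oplus V_-$ is an orthogonal $A$-invariant splitting with $\dim V_+=k$. Suppose also that the restrictions $A_\pm$ of $A$ satisfy
\begin{equation}\label{split}
\|A_-\|\le\mu\le\|A_+^{-1}\|^{-1}
\end{equation}
for some $\mu>0$. Call an isometric embedding $\phi:V_+\to V_-$ \emph{good} if $\|A_-\phi A_+^{-1}\|<1$.

\begin{lma}\label{planes}
If $\phi$ is good, then \eqref{dom} holds for the graph $F$ of $\phi$ and $F'=\{x_++x_-:x_+=\phi^*x_-\}$. If moreover $\phi\rho$ is good for some orthogonal reflection $\rho$ of $V_+$, then $f_A$ is $k$-stable on some toric model.
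\end{lma}

\begin{proof}
Since $\phi^*\phi=\id$, we have $F\subset F'$. With suitable normalizations of $\omega$ and $\omega'$,
\[
A^n\omega\wedge\omega'=\det(A_+^n-\phi^*A_-^n\phi)=\det(A_+)^n\det(\id-\phi^*A_-^n\phi A_+^{-n}).
\]
By \eqref{split}, $\|A_-^n\phi A_+^{-n}\|\le\theta:=\|A_-\phi A_+^{-1}\|<1$ for all $n\ge1$. So the last determinant is at least $(1-\theta)^k$. Also by \eqref{split}, the $k$ largest singular values of $A^n$ are those of $A_+^n$, so $\|\Lambda^kA^n\|=|\det A_+|^n$. This proves \eqref{dom}, with $\varepsilon=\sgn\det A_+$.

If $k<m/2$ or $m=4$, we conclude by Proposition~\ref{crit}. Let $m=2k\ge6$, so that $F'=F$. If $k$ is even, \eqref{dom2} holds with $F_1=F$ and a nearby plane $F_2$. If $k$ is odd, let $F_1$ and $F_2$ be the graphs of $\phi_1=\phi$ and $\phi_2=\phi\rho$, oriented through $V_+$. They meet in dimension $k-1$. Up to a fixed nonzero factor,
\[
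A^n\omega_i\wedge\omega_j=\det(\phi_jA_+^n-A_-^n\phi_i)=\det(\phi_j)\det(A_+)^n\det(\id-\phi_j^*A_-^n\phi_iA_+^{-n}).
\]
Since $\det\phi_2=-\det\phi_1$, the same estimate gives \eqref{dom2}. In both cases Proposition~\ref{middle} applies.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Decompose $V$ into invariant subspaces according to the moduli of the eigenvalues. Choose a Euclidean structure in which these subspaces are orthogonal, and in which the singular values of $A$ on each of them are very close to the corresponding modulus.

For the first assertion we may assume by duality that $k\le m/2$. Let $V_+$ correspond to $\mu_1,\dots,\mu_k$ and $V_-$ to the other eigenvalues. Then \eqref{split} holds with strict inequalities. So every $\phi$ is good, and Lemma~\ref{planes} applies.

For the second assertion, let $b_1,\dots,b_m$ be an orthonormal basis adapted to the decomposition, ordered by decreasing modulus. For $i<m/2$ put
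\[
F_i=\langle b_l+b_{m+1-l}:l\le i\rangle,\qquad F_i'=\langle b_l-b_{m+1-l}:l\le i\rangle^\perp .
\]
These subspaces form a flag. If $i=k_j<m/2$, then $F_i\subset F_i'$ satisfies \eqref{dom} for $A$, by Lemma~\ref{planes} with $\phi b_l=b_{m+1-l}$. If $i=m-k_j<m/2$, it satisfies \eqref{dom} for $A'$, by the same lemma with $\phi b_{m+1-l}=b_l$. By assumption no $k_j$ equals $m/2$, and no $i$ arises in both ways. We approximate the flag by a rational one and take the common fan provided by Lemma~\ref{stretch}. The proof of Proposition~\ref{crit}, together with duality, shows that $f_A$ is $k_j$-stable on this fan for every $j$.
\end{proof}

\section{Proof of Theorem B}\label{proofB}

The hypotheses are preserved by duality, so let $k\le m/2$. Put $\mu=|\mu_k|$, and let $E$ be the invariant subspace that belongs to the eigenvalues of modulus $\mu$. By (i) and (ii) there is an invariant splitting $V=V_+\oplus V_-$ such that $A_+$ has the eigenvalues $\mu_1,\dots,\mu_k$. Write $V_\pm=E_\pm\oplus W_\pm$, where $E_\pm=E\cap V_\pm$ and $W_\pm$ is invariant.

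Choose a Euclidean structure in which the four summands are orthogonal, $A/\mu$ is an isometry of $E_\pm$, and
\[
\|A|_{W_-}\|<\mu,\qquad\|A^{-1}|_{W_+}\|<\mu^{-1}.
\]
Then \eqref{split} holds. By (i), $\dim E_++\dim E_-\le m-k=\dim V_-$. So there is an isometric embedding $\phi:V_+\to V_-$ with $\phi(E_+)\cap E_-=0$.

Suppose that $|A_-\phi A_+^{-1}x|=|x|$. Then neither $\mu A_+^{-1}$ nor $A_-/\mu$ shortens the vector to which it is applied. Hence $x\in E_+$ and $\phi A_+^{-1}x\in\phi(E_+)\cap E_-$, so $x=0$. Thus $\phi$ is good. For the same reason $\phi\rho$ is good for any orthogonal reflection $\rho$ that preserves $E_+$. Lemma~\ref{planes} finishes the proof. \qed

\begin{ex}\label{counter}
Let $B=\left(\begin{smallmatrix}3&-4\\4&3\end{smallmatrix}\right)$. The numbers $(3+4i)/5$ and $(3+4i)/(3-4i)$ are not algebraic integers, so they are not roots of unity.

For $m\ge5$ and $2\le k\le m-2$, let $A$ be block diagonal with blocks $6I_{k-1}$, $5$, $B$ and $I_{m-k-2}$. We may take $\mu_k=5$ and $\mu_{k+1}=3+4i$. Exactly three eigenvalues have modulus $5$, so Theorem~B gives a $k$-stable model.

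For $m=4$ and $k=2$, let $A=\left(\begin{smallmatrix}B&I\\0&B\end{smallmatrix}\right)$, with $\mu_2=3+4i$ and $\mu_3=3-4i$. Let $F=F'$ be spanned by the last two coordinate vectors. Then
\[
A^n\omega\wedge\omega=\det(nB^{n-1})=n^2\,5^{2n-2},\qquad \|\Lambda^2A^n\|=O(n^2\,5^{2n}).
\]
So Proposition~\ref{crit} gives a $2$-stable model.

In all these examples $|\mu_k|=|\mu_{k+1}|$ and $\mu_k/\mu_{k+1}$ is not a root of unity.
\end{ex}

\section{Degrees of monomial maps}\label{degrees}

If $f_A$ is $k$-stable on $X$, then by the Cayley--Hamilton theorem $\deg_{D,k}(f_A^n)$ satisfies a linear recurrence for every ample $D$ on $X$. In particular, Example~\ref{counter} shows that the strict inequalities in \eqref{lw} cannot be dropped from \cite[Theorem~C$'$]{LW} either.

\begin{proof}[Proof of Theorem~C]
Both hypotheses pass to powers of $A$, so it is enough to treat $f_A$ itself.

(a) Suppose that $d_n=\deg_{D,k}(f_A^n)$ satisfies a linear recurrence. By \eqref{pull}, $d_n=L_n(\Lambda^kA^n)$, where the linear forms $L_n$ belong to a finite set. So there is one form $L$ such that the linear recurrence sequence $d_n-L(\Lambda^kA^n)$ has infinitely many zeros. By the Skolem--Mahler--Lech theorem, it vanishes on an arithmetic progression $a+\ell n$, $n\ge0$.

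The series $\sum_nd_{a+\ell n}z^n$ is therefore a rational function whose poles are inverses of eigenvalues of $\Lambda^kA^\ell$. Its coefficients are positive and its radius of convergence is $\lambda_k^{-\ell}$. By Pringsheim's theorem it has a pole at $\lambda_k^{-\ell}$, which contradicts the hypothesis.

(b) By duality we may assume that $k=1$. Consider the space of functions that are piecewise linear with respect to $\Delta$. Define an operator $P_A$ on it by $(P_Ah)(v_i)=h(Av_i)$. In the coordinates $h(v_i)$ its matrix is nonnegative. It acts on the subspace of linear functions by the transpose of $A$, and on the quotient $H^2(X)$ by $f_A^*$.

If $f_A$ is $1$-stable, then $(f_A^*)^n$ is induced by $P_{A^n}$, whose entries are $O(\|A^n\|)$. So the spectral radius of $f_A^*$ is at most $|\mu_1|$, and that of $P_A$ is exactly $|\mu_1|$. By the Perron--Frobenius theorem, every eigenvalue of maximal modulus of a nonnegative matrix is the spectral radius times a root of unity. This applies to $\mu_1$ and $\mu_2$, so $\mu_1/\mu_2$ is a root of unity.
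\end{proof}

\begin{proof}[Proof of Corollary~D]
We have seen that (1) implies (2), and Theorem~C(a) shows that (2) implies (3). Assume (3). If $|\mu_k|>|\mu_{k+1}|$, then Theorem~A gives (1). Otherwise, let $r$ be the number of eigenvalues of modulus $|\mu_k|$, and let $j<r$ be the number of them among $\mu_1,\dots,\mu_k$. If $j$ is even, or if one of the $r$ eigenvalues has a real power, then a power of $A$ satisfies (i) and (ii). So Theorem~B gives (1).

In the remaining case $j$ is odd and $r$ is even. Since the product of the eigenvalues of larger modulus is real, (3) says that a product of $j$ of the $r$ eigenvalues has a real power. If the arguments are independent this is impossible, because an odd number of them cannot cancel in conjugate pairs. If $r\le5$, then $j=1$ or $j=r-1$. The product is then $\mu_i$ or $|\mu_i|^r/\mu_i$ for one of the $r$ eigenvalues $\mu_i$, and it has no real power. So this case does not occur.
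\end{proof}

\end{document}
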